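\documentclass{article}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{amsmath}
\title{Every $\Pi W$-pretopos embeds in a predicative topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{rem}[proposition]{Remark}
\newenvironment{proof}{\noindent {\bf Proof:} \nopagebreak }{\nopagebreak\hfill$\Box$\medskip}
\newenvironment{remark}{\begin{rem} \rm}{\end{rem}}

\newcommand{\E}{{\bf E}}
\newcommand{\F}{{\bf F}}
\newcommand{\G}{{\bf G}}
\newcommand{\X}{{\bf X}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\y}{{\bf y}}
\newcommand{\sa}{{\bf a}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Pow}{\mathcal{P}}

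\begin{document}

\maketitle

\begin{quote}
{\bf Abstract:} We prove that every $\Pi W$-pretopos has a full, structure preserving embedding into a predicative topos. Hence the axiom of multiple choice, on which the predicative theory of sheaves rests, is conservative over type theory with W-types and quotients. We prove the corresponding result for the collection axiom in the presence of universes. As a consequence, sheaf models can be used to obtain theorems about predicative systems that contain no choice or collection principle at all.
\end{quote}

\section{Introduction}

Sheaf models are a principal source of independence results and derived rules for constructive theories. To make them available for predicative theories, Moerdijk and Palmgren \cite{MP00,MP02} began to look for a predicative analogue of the notion of a topos. The simplest candidate is a $\Pi W$-pretopos, a model of extensional type theory with W-types and quotients.

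Van den Berg \cite{B05} compared five candidates. He obtained stability under sheaves for the three that include a choice or collection principle. He could not obtain it for the other two: $\Pi W$-pretoposes, and stratified pseudotoposes without collection. In \cite{B12} he therefore defined a \emph{predicative topos} to be a $\Pi W$-pretopos satisfying the axiom of multiple choice AMC, also known as WISC. This axiom gives sheaves, inductively generated covers \cite{BM14} and W-types with reductions \cite{Swan}. But it fails in some elementary toposes \cite{B12,Roberts}, and a theorem proved by these methods is, on the face of it, a theorem of a system with choice. The purpose of this paper is to show that the choice can always be removed afterwards.

More concretely, we prove the following.
\begin{enumerate}
\item Every $\Pi W$-pretopos $\E$ has a full and faithful, structure preserving embedding into a predicative topos $\F$, which even satisfies the strong form of AMC (theorem \ref{main}). This applies in particular to every topos with a natural number object.
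\item If every map in $\E$ belongs to a class of small maps, then every map in $\F$ belongs to a class of small maps satisfying the collection axiom (theorem \ref{mainUO}). So every stratified pseudotopos embeds in a category satisfying the universe operator axiom UO of \cite{B05}.
\item Multiple choice and collection are conservative for all sentences of the internal language (corollary \ref{cons}). For every site in $\E$, the sheaves form a full subcategory of a predicative topos of sheaves (corollary \ref{sheaves}). As an illustration, we derive the rules of local continuity and bar induction for the free $\Pi W$-pretopos (theorem \ref{rules}).
\end{enumerate}
Thus each of the two candidates left over in \cite{B05} embeds in a category of the kind for which the theory of sheaves works.

The closest earlier result is that the exact completion of a $\Pi W$-pretopos is a predicative topos \cite{B09,B12}. The embedding into the exact completion destroys every cover that does not split, so it does not preserve existential quantifiers or quotients. If one restores all the covers by taking sheaves, one is back in $\E$. We observe that a \emph{single} cover can be restored without losing AMC (section 4). Before doing so, we enlarge $\E$, without adding arrows between old objects, so that all its covers become pullbacks of a single one (section 3).

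Several ingredients come from elsewhere. Topologies on exact completions were studied by Menni \cite{Menni} and Shulman \cite{Shulman}. The trees in section 4 are the oracle computations of Ahman and Bauer \cite{AB}, and the use of an oracle to prove a conservation theorem goes back to Goodman \cite{Goodman}. The categories in section 3 are instances of glueing, familiar from relational parametricity. Rathjen \cite{Rathjen} showed that collection does not raise the proof-theoretic strength of constructive set theory with replacement. Our results are of a different kind, in that they concern sentences of arbitrary type and complexity, over arbitrary hypotheses.

\section{Predicative toposes}

\subsection{Categorical preliminaries}

We work in ZFC, and all categories are small. A \emph{cover} is a regular epimorphism. A \emph{$\Pi$-pretopos} is a locally cartesian closed pretopos. In such a category a map $f: B \to A$ determines a functor $P_f(X) = \Sigma_{a \in A} X^{B_a}$, whose initial algebra is the \emph{W-type} of $f$. A \emph{$\Pi W$-pretopos} is a $\Pi$-pretopos with all W-types. A \emph{$\Pi W$-functor} preserves finite limits, finite sums, covers, dependent products and W-types. It then preserves images and quotients of equivalence relations, and hence the interpretation of the internal language (for which see \cite{Maietti}).

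We use three general facts about $\Pi W$-pretoposes.
\begin{itemize}
\item Slices are again $\Pi W$-pretoposes, and pullback functors are $\Pi W$-functors \cite{MP00}.
\item Dependent polynomial functors have initial algebras, the \emph{dependent W-types}. These are constructed from W-types by means of finite limits and dependent products \cite{GH}. W-types in slices are a special case.
\item Every $P_f$ has a final coalgebra \cite{AAG,BD}.
\end{itemize}
We also need the following two theorems.

\begin{theorem}[\cite{B05a}] \label{char}
In a $\Pi$-pretopos with a natural number object, a $P_f$-algebra is initial iff its structure map is an isomorphism and it has no proper subalgebras.
\end{theorem}

\begin{theorem}[\cite{Carboni}, {\cite[Theorem 4.7]{B09}}] \label{exlex}
The ex/lex-completion $\E_{ex}$ of a $\Pi W$-pretopos $\E$ is a $\Pi W$-pretopos. The embedding $\y: \E \to \E_{ex}$ is full and faithful and preserves finite limits, finite sums and dependent products. The objects $\y P$ are projective, and every object is covered by one of them.
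\end{theorem}

It follows that the axiom of choice holds in the internal logic of $\E_{ex}$ for the fibres of any map $\y g$. Indeed, after the context has been covered by a projective, the pullback of $\y g$ has projective domain.

\subsection{Multiple choice and small maps}

A commuting square
\begin{equation} \label{square}
\begin{array}{ccc}
D & \stackrel{q}{\longrightarrow} & B \\
{\scriptstyle g}\downarrow\phantom{\scriptstyle g} & & \phantom{\scriptstyle f}\downarrow{\scriptstyle f} \\
C & \stackrel{p}{\longrightarrow} & A
\end{array}
\end{equation}
is \emph{covering} if $p$ and $D \to B \times_A C$ are covers. We then say that $g$ covers $f$. In $\E_{ex}$ every map is covered by one of the form $\y g$.

\begin{definition}[\cite{B12}]
The square {\rm (\ref{square})} is a \emph{strong collection square} if the following holds internally. For every $c \in C$ and every cover $Z \to D_c$, there are a $c' \in C$ with $p(c') = p(c)$ and a cover $D_{c'} \to D_c$ over $B$ that factors through $Z$. A \emph{strong predicative topos} is a $\Pi W$-pretopos in which every map $f$ occurs in a covering strong collection square.
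\end{definition}

As usual, an internal statement about all covers or all families is a scheme, asserted in every slice. If $D_{c'} \to D_c$ is not required to be a cover, one obtains AMC and the notion of a \emph{predicative topos}. We take sites and sheaves in the sense of \cite{B05}. The next theorem is used only in section 6.

\begin{theorem}[{\cite[Section 7]{B12}}] \label{stable}
If $\C$ is a site in a strong predicative topos $\F$, then $\Sh_\F(\C)$ is a strong predicative topos, and its inclusion into presheaves has a left exact left adjoint.
\end{theorem}

Following \cite{MP02,B05}, a \emph{class of small maps} is a class $S$ with these properties:
\begin{itemize}
\item $S$ is stable under pullback, descent along covers, and sums.
\item If $f \in S$, then $fg \in S$ iff $g \in S$.
\item For each $X$, the maps in $S$ with codomain $X$ are closed under the $\Pi W$-pretopos structure of the slice over $X$.
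\item $S$ is \emph{representable}: for some map $\El \to U$, a map $B \to A$ is in $S$ iff $\forall a \in A \, \exists u \in U \, (B_a \cong \El_u)$ holds.
\end{itemize}
The class satisfies the \emph{collection axiom} if for every $f: B \to A$ in $S$ and every cover $Z \to B$, there is a covering square (\ref{square}) in which $g \in S$ and $q$ factors through $Z$. The axiom UO says that every map belongs to a class of small maps satisfying collection. In a stratified pseudotopos every map belongs to a class of small maps, but collection is not assumed.

\section{Categories of spans}

In this section we enlarge a $\Pi W$-pretopos $\E$ so that all its covers become pullbacks of one cover. A reduced power of $\E$ would achieve this, but it would also add new arrows, such as nonstandard numbers. We prevent that by connecting the factors with spans.

For a nonempty set $I$, let $\E[I]$ be the following category of diagrams in $\E$. An object $X$ consists of objects $X_i$ for $i \in I$ and spans
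\[ X_i \longleftarrow X_{ij} \longrightarrow X_j \qquad (i, j \in I). \]
We write the two legs as $x \mapsto x^0$ and $x \mapsto x^1$. A morphism is a family of maps $f_i, f_{ij}$ commuting with the legs. Let $\Delta: \E \to \E[I]$ send an object to the constant diagram, whose legs are identities.

\begin{lemma} \label{spans}
$\E[I]$ is a $\Pi W$-pretopos. The functor $\Delta$ is a full and faithful $\Pi W$-functor. For nonempty $J \subseteq I$, the restriction $\E[I] \to \E[J]$ is a $\Pi W$-functor.
\end{lemma}
\begin{proof}
The pretopos structure is computed componentwise.

Given $f: Y \to X$ and $Z \to Y$, put $(\Pi_f Z)_i = \Pi_{f_i} Z_i$. Let the fibre of $(\Pi_f Z)_{ij}$ over $x \in X_{ij}$ consist of the triples $(s^0, s^1, s)$ such that $s^0$, $s^1$ and $s$ are sections of $Z_i$, $Z_j$ and $Z_{ij}$ over the fibres of $f$ at $x^0$, $x^1$ and $x$ respectively, and
\[ s(y)^0 = s^0(y^0), \qquad s(y)^1 = s^1(y^1) \qquad \mbox{for all } y \in (Y_{ij})_x. \]
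Under componentwise transposition, these equations say exactly that a map $f^*V \to Z$ commutes with the legs. So this is the dependent product.

Now let $f: B \to A$, and let $W_i$ be the W-type of $f_i$. Suppose $V$ has $V_i = W_i$ and $V_j = W_j$. Then $P_f(V)_{ij}$ lies over $P_{f_i}(W_i) \times P_{f_j}(W_j) \cong W_i \times W_j$, and its fibre over $(\sup_{a_0} t_0, \sup_{a_1} t_1)$ is
\[ \sum_{a \in A_{ij}, \; a^0 = a_0, \; a^1 = a_1} \; \prod_{b \in (B_{ij})_a} V_{ij}\big(t_0(b^0), t_1(b^1)\big). \]
This is a dependent polynomial functor of $V_{ij} \in \E/(W_i \times W_j)$. Let $W_{ij}$ be its initial algebra. For any $P_f$-algebra $K$ there are unique algebra maps $r_i: W_i \to K_i$, and $(r_i \times r_j)^* K_{ij}$ is an algebra for this dependent polynomial functor. Algebra maps from $W_{ij}$ into it are the same as maps $r_{ij}$ completing $r_i, r_j$ to a map of $P_f$-algebras. Hence $W$ is initial.

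In all these constructions the component at $(i,j)$ depends only on the components at $i$, $j$ and $(i,j)$. Therefore restrictions preserve them.

A map $\Delta X \to \Delta Y$ satisfies $f_i = f_{ij} = f_j$, so $\Delta$ is full and faithful. For constant diagrams the equations for $\Pi$ say $s^0 = s = s^1$, so $\Delta$ preserves dependent products. Finally, let $W$ be the W-type of $f$ in $\E$, and let $K \subseteq \Delta W$ be a subalgebra. Each $K_i$ is a subalgebra of $W$, so $K_i = W$. Then $P_{\Delta f}(K)_{ij} \cong P_f(K_{ij})$, so $K_{ij}$ is a subalgebra as well, and $K_{ij} = W$. By theorem \ref{char}, $\Delta W$ is the W-type of $\Delta f$.
\end{proof}

\begin{proposition} \label{generic}
There are a $\Pi W$-pretopos $\Z$, a full and faithful $\Pi W$-functor $\Delta: \E \to \Z$ and a cover $e$ in $\Z$, such that $\Delta c$ is a pullback of $e$ for every cover $c$ in $\E$.
\end{proposition}
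\begin{proof}
Let $I$ be the set of finite sets of covers of $\E$. For $k \in I$ put $I_k = \{ i \in I \mid k \subseteq i \}$. Let $\Z$ be the directed colimit of the categories $\E[I_k]$ along the restriction functors.

Any finite diagram in $\Z$ comes from some $\E[I_k]$. The same is true of any cone, algebra or equation against which a universal property has to be tested. So, by lemma \ref{spans}, $\Z$ is a $\Pi W$-pretopos and the functors $\E[I_k] \to \Z$ are $\Pi W$-functors. The functor $\Delta: \E \to \Z$ is full and faithful because it is so at every stage.

Define a map $e$ in $\E[I]$ by the finite sums
\[ e_i = \sum_{c \in i} c, \qquad e_{ij} = \sum_{c \in i \cap j} c, \]
with the sum inclusions as legs. Its components are covers, so it is a cover. In $\E[I_{\{c\}}]$, the inclusions of the summand $c$ exhibit $\Delta c$ as a pullback of $e$.
\end{proof}

\section{Categories of sheaves over an exact completion}

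Throughout this section $\Z$ is a $\Pi W$-pretopos, $e: B \to A$ is a cover in $\Z$, and $\X = \Z_{ex}$. We construct a category of sheaves in $\X$ in which $\y e$ is a cover again.

\subsection{Trees}

In $\Z$, let $T$ be the W-type with a constant $*$ and, for each $a \in A$, a constructor $\sup_a$ of arity $B_a$. The \emph{leaves} of a tree form a dependent W-type $L \to T$ with
\[ L_* \cong 1, \qquad L_{\sup_a t} \cong \Sigma_{b \in B_a} L_{t(b)}. \]
By induction every $L_t$ is inhabited, so $L \to T$ is a cover in $\Z$. The map $e$ is its pullback along $a \mapsto \sup_a(\lambda b.*)$. By recursion on $t$ we define, for $s: L_t \to T$, the tree $t \cdot s$ obtained by grafting $s(l)$ onto each leaf $l$, together with an isomorphism
\[ L_{t \cdot s} \cong \Sigma_{l \in L_t} L_{s(l)}. \]

We transport all this to $\X$, and omit $\y$ in internal formulas. In $\X$ the objects $L_t$ satisfy choice, but need not be inhabited. Write $[t]$ for the proposition that $L_t$ is inhabited, and put
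\[ \Diamond \varphi \; := \; \exists t \in T \, ([t] \to \varphi). \]
Clearly $\Diamond [t]$, $\varphi \to \Diamond \varphi$ and $(\varphi \to \psi) \to (\Diamond \varphi \to \Diamond \psi)$ hold. We also have $\Diamond\Diamond \varphi \to \Diamond \varphi$. For if $\forall l \in L_t \, \exists t' \, ([t'] \to \varphi)$, then choice gives $s: L_t \to T$ with $[s(l)] \to \varphi$ for all $l$, and so $[t \cdot s] \to \varphi$. These laws imply that $\Diamond$ preserves conjunctions.

A subobject $K \subseteq X$ is \emph{dense} if $\Diamond(x \in K)$ for all $x$, and \emph{closed} if $\Diamond(x \in K) \to x \in K$ for all $x$.

\begin{definition}
An object $X$ of $\X$ is a \emph{sheaf} if, internally, $X \to X^{[t]}$ is bijective for every $t \in T$. We write $\Z_e$ for the full subcategory of sheaves.
\end{definition}

These are the sheaves for the site in $\X$ with one object and one arrow, whose covering families are indexed by the objects $L_t$. In the next subsection we verify directly that they form a strong predicative topos, since the explicit form of the covers will be needed later.

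\subsection{The structure of the category of sheaves}

\begin{lemma} \label{refl}
The inclusion $\Z_e \to \X$ has a left exact left adjoint $\sa$. The category $\Z_e$ is a $\Pi$-pretopos, with finite limits and dependent products computed as in $\X$. Its subobjects are the closed subobjects, and its covers are the maps with dense image.
\end{lemma}
\begin{proof}
A sheaf is \emph{separated}: $\Diamond(x = x') \to x = x'$. Call $k: X \to Y$ a \emph{local isomorphism} if its image is dense and $kx = kx' \to \Diamond(x = x')$.

Every map $h$ from $X$ to a sheaf factors uniquely through such a $k$. It factors through the image of $k$ by separatedness, so we may suppose $X \subseteq Y$. Given $y \in Y$, take $t$ with $[t] \to y \in X$. The sheaf condition gives a $z$ with $[t] \to z = h(y)$. By separatedness, it is the only $z$ with $\Diamond(y \in X \wedge z = h(y))$. This defines the extension.

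Let $\sa X$ be the quotient of
\[ \{ (t, g) \mid t \in T, \; g: L_t \to X, \; \forall l, l' \, \Diamond(gl = gl') \} \]
by the relation $\forall l \in L_t \, \forall l' \in L_{t'} \, \Diamond(gl = g'l')$. This relation is transitive because $\Diamond[t']$ holds for the middle tree. It is closed, so $\sa X$ is separated. Given $h: [t] \to \sa X$, choose for each $l \in L_t$ a representative $(s(l), g_l)$ of the value of $h$. Then $(t \cdot s, (l, m) \mapsto g_l(m))$ represents an element that equals this value whenever $[t]$ holds. So $\sa X$ is a sheaf. The map $\eta: x \mapsto (*, x)$ is a local isomorphism, and therefore a reflection.

Finite limits of sheaves are sheaves, and the comparison $X \times_Z Y \to \sa X \times_{\sa Z} \sa Y$ is a local isomorphism. So $\sa$ is left exact. The rest is as for any left exact reflection. Sums, images and quotients are obtained by applying $\sa$. Dependent products of sheaves are sheaves, because local isomorphisms are stable under pullback. A subobject of a sheaf is a sheaf iff it is closed.
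\end{proof}

\begin{lemma} \label{yoneda}
The functor $\y$ takes values in $\Z_e$. As a functor $\Z \to \Z_e$ it is full and faithful and preserves finite limits, finite sums, dependent products and W-types. It sends $L \to T$, and hence $e$, to a cover.
\end{lemma}
\begin{proof}
It suffices to test the sheaf condition for $\y P$ on generalized elements with projective domain. So let $t: Q \to T$ be a map in $\Z$, and let $K \subseteq \y Q$ be the image of $\y(t^*L)$. We must show that maps $K \to \y P$ extend uniquely to $\y Q$. Since $\y$ is full and faithful and preserves kernel pairs, such maps correspond to maps $t^*L \to P$ in $\Z$ that coequalize the kernel pair of $t^*L \to Q$. The latter is a cover in $\Z$, so they correspond to maps $Q \to P$.

Limits, sums and dependent products are now preserved by theorem \ref{exlex} and lemma \ref{refl}. The map $\y L \to \y T$ has dense image since $\Diamond[t]$.

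Let $W$ be the W-type of $f$ in $\Z$, and let $K \subseteq \y W$ be a subalgebra in $\X$. Choose a cover $\y Q \to K$, which determines a map $q: Q \to W$. By projectivity, the composite
\[ \y(P_f Q) \cong P_{\y f}(\y Q) \to P_{\y f}(K) \to K \]
lifts to $\y Q$. This makes $Q$ a $P_f$-algebra and $q$ an algebra map. So $q$ has a section, and $K = \y W$. By theorem \ref{char}, $\y W$ is the W-type of $\y f$ in $\X$. Being a sheaf, it is also the W-type in $\Z_e$.
\end{proof}

In particular, $\Z_e$ has a natural number object.

\begin{lemma} \label{Wtypes}
$\Z_e$ has W-types.
\end{lemma}
\begin{proof}
Let $f: Y \to X$ be a map of sheaves, and let $M$ be the final $P_f$-coalgebra in $\X$. As $P_f(\sa M)$ is a sheaf, the composite $M \to P_f(M) \to P_f(\sa M)$ extends to $\sa M$, making $\eta$ a coalgebra map. Finality gives $r$ with $r\eta = 1$. Then $\eta r = 1$ by the universal property of $\eta$. So $M$ is a sheaf. We regard it as an algebra through the inverse of its structure map.

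Cover $f$ by $\y g$, where $g: Y' \to X'$. Define \emph{derivations} of elements $m \in M$ as a dependent W-type in $\X$ with two constructors:
\begin{itemize}
\item an $x' \in X'$ lying over the root of $m$, together with, for each $y' \in Y'_{x'}$, a derivation of the corresponding child of $m$;
\item a tree $t \in T$, together with, for each $l \in L_t$, a derivation of $m$.
\end{itemize}
Let $W \subseteq M$ consist of the elements that have a derivation. By choice for $Y'_{x'}$ and $L_t$, this is a closed subalgebra. By induction on derivations, it is contained in every closed subalgebra. So $W$ is an algebra in $\Z_e$ without proper subalgebras.

The structure map $P_f(W) \to W$ is monic. Its image consists of the $m$ all of whose children lie in $W$. This is again a closed subalgebra, so the structure map is an isomorphism. Now apply theorem \ref{char} in $\Z_e$.
\end{proof}

The next lemma says how much of the axiom of choice survives in sheaves.

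\begin{lemma} \label{choice}
Let $g: Y \to X$ be a map in $\Z$. The following holds in the internal logic of $\Z_e$. If $x \in X$ and $(Z_y)_{y \in Y_x}$ is a family of inhabited objects, then there are $s: Y_x \to T$ and a function assigning to each $y \in Y_x$ and $l \in L_{s(y)}$ an element of $Z_y$.
\end{lemma}
\begin{proof}
We are given a map $V \to \y X$ and a cover $Z \to V \times_{\y X} \y Y$ in $\Z_e$. After passing to a cover of $V$, we may assume that $V = \y V'$. The pullback is then $\y Y'$, where $Y' = V' \times_X Y$. The image of $Z$ is dense, so in $\X$ we have
\[ \forall y \in Y' \, \exists t \in T \, \forall l \in L_t \, \exists z \in Z_y. \]
As $\y Y'$ is projective, $t$ can be given by a map $s: Y' \to T$. As $\y(s^*L)$ is projective, $z$ can be given by a map $\y(s^*L) \to Z$ over $\y Y'$.
\end{proof}

\begin{proposition} \label{local}
$\Z_e$ is a strong predicative topos.
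\end{proposition}
\begin{proof}
It remains to construct the squares. Cover a given map $f$ of sheaves by $\y g$, where $g: Y \to X$. In $\Z$, put
\[ C = \Sigma_{x \in X} T^{Y_x}, \qquad D_{(x,s)} = \Sigma_{y \in Y_x} L_{s(y)}. \]
Every $L_t$ is inhabited in $\Z_e$. So $\y D \to \y C$ covers $\y g$, and hence $f$.

Let $c = (x,s)$ and let $Z \to D_c$ be a cover. By lemma \ref{choice}, applied to $D \to C$, there is an $s': D_c \to T$ such that the cover $\Sigma_{d \in D_c} L_{s'(d)} \to D_c$ factors through $Z$. Put $s''(y) = s(y) \cdot s'(y,-)$ and $c' = (x, s'')$. Then $D_{c'} \cong \Sigma_{d \in D_c} L_{s'(d)}$ over $Y_x$, as required.
\end{proof}

\subsection{The embedding theorem}

\begin{theorem} \label{main}
For every $\Pi W$-pretopos $\E$ there are a strong predicative topos $\F$ and a full and faithful $\Pi W$-functor $H: \E \to \F$.
\end{theorem}
\begin{proof}
Take $\Z$, $\Delta$ and $e$ as in proposition \ref{generic}. Put $\F = \Z_e$ and $H = \y\Delta$. By proposition \ref{local} and lemma \ref{yoneda}, we only have to check that $H$ preserves covers. If $c$ is a cover in $\E$, then $\Delta c$ is a pullback of $e$. So $Hc$ is a pullback of the cover $\y e$.
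\end{proof}

\section{Small maps}

This section is devoted to the following addition to theorem \ref{main}.

\begin{theorem} \label{mainUO}
If every map in $\E$ belongs to a class of small maps, then the category $\F$ constructed in theorem \ref{main} satisfies UO.
\end{theorem}

There is one obstacle. A small map is classified only after passing to a cover, and the exact completion forgets that cover. Adding it to $e$ does not help, since its fibres are not small. We therefore first replace classes of small maps by universes in the sense of type theory.

\subsection{Universes}

\begin{definition}
A map $\El \to U$ is a \emph{universe} if the class $R$ of its pullbacks contains all identities and all maps $0 \to X$, and has the following closure property. If $g: Y \to X$, $g': Y' \to X$ and $h: Z \to Y$ are in $R$, then so are $gh$, $[g,g']: Y + Y' \to X$, the diagonal $Y \to Y \times_X Y$, $\Pi_g h$, and the W-type of $h$ in the slice over $X$. A category has \emph{enough universes} if every map is a pullback of a universe.
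\end{definition}

Each closure condition has a generic instance, constructed from $\El \to U$ by finite limits and dependent products. So a functor preserving finite limits, finite sums, dependent products and W-types preserves universes. When there are enough universes, finitely many maps are pullbacks of a common one, as one sees by taking their sum.

The next proof adapts the familiar representation of sets by well-founded graphs.

\begin{lemma} \label{strict}
If every map in $\E$ belongs to a class of small maps, then $\E$ has enough universes.
\end{lemma}
\begin{proof}
Given $f: B \to A$, choose a class of small maps $S$, represented by $\El \to U$, for which $A$ and $B$ are small. Then $f \in S$. We argue internally.

For any $X$, let $\Pow X$ be the object of pairs $(u, m)$, where $m: \El_u \to X$ is monic, modulo having the same image. By descent, $\Pow X$ classifies families of small subobjects of $X$. Put $\Omega = \Pow 1$. Small propositions are closed under the connectives and under quantification over small objects. If equality in $X$ is small, then the image of a small object in $X$ is small.

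A \emph{graph} consists of a $u \in U$, a relation ${\prec}: \El_u \times \El_u \to \Omega$ and a labelling $\ell: \El_u \to \Pow B$, such that every node is accessible. Accessibility is the dependent W-type $\mathrm{Acc}(x) \cong \Pi_{y \prec x} \mathrm{Acc}(y)$. It is a proposition, and it permits induction and recursion along $\prec$. For nodes $x$ and $x'$ of two graphs, define a small proposition $x \sim x'$ by recursion on $x$:
\[ \ell x = \ell x' \;\wedge\; \forall y \prec x \, \exists y' \prec x' \, (y \sim y') \;\wedge\; \forall y' \prec x' \, \exists y \prec x \, (y \sim y'). \]
By induction, this is an equivalence relation on the sum of all graphs. Its quotient $D$ has small equality. An element $d = [x]$ has a label $\ell d$ and a small set of predecessors $c(d) = \{ [y] \mid y \prec x \}$. By the definition of $\sim$, the map
\[ (c, \ell): D \to \Pow D \times \Pow B \]
is well defined and injective.

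It is also surjective. Let $(K, \lambda)$ be given. For each $d = [x]$, the set consisting of $d$ and its iterated predecessors is small, being an image of the set of finite descending paths from $x$. So the union $\overline{K}$ of these sets, for $d \in K$, is small. Equip $\overline{K}$ with the predecessors and labels of $D$, and add a new node with predecessors $K$ and label $\lambda$. By induction on representatives, all nodes are accessible, so this structure is isomorphic to a graph. By induction and the injectivity of $(c,\ell)$, the class of each node $d \in \overline{K}$ is $d$ itself. Hence the class of the new node is sent to $(K, \lambda)$.

We thus have injections $B \to D$ and $\Pow D \to D$. Through the second we write elements of $D$ as sets, and we obtain injections $1 + 1 \to D$ and, by Kuratowski pairs, $D \times D \to D$.

Let $R$ be the class of maps $Y \to X$ in $S$ for which there exists a map $Y \to D$ that is injective on each fibre. These are exactly the pullbacks of the membership family over $\Pow D$, and $f$ is one of them. The class $S$ has all the closure properties required, so we only have to supply the injections. For identities and diagonals use a constant map, and for composites and sums use pairs. For dependent products, send a function to the set of its argument-value pairs. For W-types, send $\sup_a t$ recursively to the pair consisting of $a$ and the set of argument-value pairs of $t$. This map is injective by induction.
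\end{proof}

\begin{lemma} \label{univspans}
If $\E$ has enough universes, then so does the category $\Z$ of proposition \ref{generic}.
\end{lemma}
\begin{proof}
Let $f$ be a map in some $\E[I_k]$. For each $i$ choose a universe $\El^i \to U^i$ whose class $R_i$ contains $f_i$. For each $(i,j)$ choose a universe $\El^{ij} \to U^{ij}$ whose class $R_{ij}$ contains $f_{ij}$, $R_i$ and $R_j$. Let $R$ consist of the maps $g$ with $g_i \in R_i$ and $g_{ij} \in R_{ij}$ for all $i,j$.

The formulas in the proof of lemma \ref{spans}, read with parameters, show that $R$ has the closure properties. Indeed, the $(i,j)$-components of dependent products and W-types are built from maps in $R_i$, $R_j$ and $R_{ij}$ by operations under which $R_{ij}$ is closed.

Moreover, $R$ is the class of pullbacks of a single map. Its $i$-component is $\El^i \to U^i$. Its $(i,j)$-component has as codomain the object of tuples
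\[ (u^0 \in U^i, \;\; u^1 \in U^j, \;\; v \in U^{ij}, \;\; h: \El^{ij}_v \to \El^i_{u^0} \times \El^j_{u^1}), \]
with fibre $\El^{ij}_v$ and with legs given by $h$. To classify a map in $R$, classify its components separately and read off $h$ from its legs. This universe remains a universe in $\Z$, since the functor to $\Z$ is a $\Pi W$-functor.
\end{proof}

\subsection{Small maps in sheaves}

Theorem \ref{mainUO} follows from the last two lemmas and the next proposition. Its proof follows the treatment of display maps in \cite{BM08,BM14}.

\begin{proposition}
If $\Z$ has enough universes and $e$ is a cover in $\Z$, then $\Z_e$ satisfies UO.
\end{proposition}
\begin{proof}
Let $f$ be a map in $\Z_e$. Cover it by $\y g$, where $g: Y_0 \to X_0$. Cover the kernel pair of the map from $\y Y_0$ to the pullback of $f$ by an object $\y K$, giving a map $K \to Y_0 \times_{X_0} Y_0$ in $\Z$. Choose a universe $\El \to U$ in $\Z$ of which this map, $g$, $T \to 1$ and $L \to T$ are pullbacks. By lemma \ref{yoneda} it is also a universe in $\Z_e$, in whose internal logic we now argue.

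Call an object \emph{basic} if it is isomorphic to some $\El_u$. Call it \emph{bounded} if it is covered by a basic object. Call it \emph{small} if it is bounded and all propositions $x = x'$ about its elements are bounded, as subsingletons. Basic objects are small. A family of basic objects is \emph{coded} if it is given by a function into $U$. Sums, products and W-types of coded families over basic objects are basic.

Let $S$ be the class of maps with small fibres. It contains $f$. Being defined by an internal property of fibres, it is stable under pullback, descent and sums.

\smallskip
\emph{Collection.} Let $X$ be bounded and let $Z \to X$ be a cover. Take a cover $\El_u \to X$ and apply lemma \ref{choice} to $\El_u$. We obtain a basic object $\Sigma_{x \in \El_u} L_{s(x)}$ and a cover from it onto $X$ that factors through $Z$. The collection axiom for $S$ follows: in (\ref{square}), let $C$ consist of all triples $(a, v, h)$ where $h: \El_v \to Z$ covers $B_a$, and let $D$ have fibres $\El_v$.

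\smallskip
\emph{Sums.} Let $X$ and all $Y_x$ be bounded. By collection, there are
\begin{equation} \label{pres}
\mbox{a cover } p: X' \to X \quad \mbox{and covers} \quad q: Y'_{x'} \to Y_{p(x')},
\end{equation}
with $X'$ basic and $(Y'_{x'})$ a coded family. So $\Sigma_x Y_x$ is bounded. In particular, bounded propositions are closed under conjunction and bounded existential quantification, and they define bounded subobjects of bounded objects. It follows that small objects are closed under dependent sums, equalizers, finite sums, images, and quotients by small equivalence relations. It also follows that, for $k \in S$, we have $kh \in S$ iff $h \in S$.

\smallskip
\emph{Products.} With the data (\ref{pres}), the object
\[ \Pi' = \Sigma_{s: X' \to T} \, \Pi_{x' \in X'} \, (Y'_{x'})^{L_{s(x')}} \]
is basic. Say that $(s,h) \in \Pi'$ represents $k \in \Pi_x Y_x$ if $q(h(x',l)) = k(p(x'))$ for all $x'$ and $l$. By lemma \ref{choice}, every $k$ is represented. Since each $L_t$ is inhabited, an element of $\Pi'$ represents at most one $k$.

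If the $Y_x$ are propositions, then $\forall x \, Y_x$ holds iff $\Pi'$ is inhabited. So bounded propositions are closed under bounded universal quantification, and hence under implication. Now let $X$ and the $Y_x$ be small. Then $(s,h)$ represents some $k$ iff
\[ p(x') = p(x'') \;\to\; q(h(x',l)) = q(h(x'',l')) \]
for all $x', x'', l, l'$. This is a bounded condition, so $\Pi_x Y_x$ is bounded. Equality of functions is pointwise, so $\Pi_x Y_x$ is small.

\smallskip
\emph{W-types.} Let $X$ and the $Y_x$ be small, and let $W$ be their W-type. Two trees are equal iff their roots are equal and their children are pointwise equal. So, by induction, equality in $W$ is bounded.

With the data (\ref{pres}), let $W'$ be the W-type whose constructors are the pairs $(x', s)$ with $s: Y'_{x'} \to T$, of arity $\Sigma_{y'} L_{s(y')}$. It is basic. A dependent W-type over $W' \times W$, whose fibres are subsingletons, gives a relation $\rhd$ satisfying
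\[ {\textstyle\sup_{(x',s)}} \theta \rhd {\textstyle\sup_x} t \quad \mbox{iff} \quad p(x') = x \mbox{ and } \theta(y',l) \rhd t(q(y')) \mbox{ for all } y', l. \]
By induction on $w$ and lemma \ref{choice}, for every $w \in W$ there is a $\tau \in W'$ with $\tau \rhd w$.

We claim that $V_\tau = \{ w \mid \tau \rhd w \}$ is a bounded subsingleton. Let $\tau = \sup_{(x',s)} \theta$, and assume the claim for the children of $\tau$. Then $V_\tau$ is a subsingleton, because the arity of $\tau$ covers $Y_{p(x')}$. It is inhabited iff all $V_{\theta(y',l)}$ are inhabited, and the elements of $V_{\theta(y',l)}$ and $V_{\theta(y'',l')}$ are equal whenever $q(y') = q(y'')$. This is a bounded proposition, which proves the claim. So $W$ is covered by the bounded object $\Sigma_\tau V_\tau$, and is small.

\smallskip
\emph{Representability.} If $X$ is small, the kernel pair of a cover $\El_u \to X$ is bounded. So it is the image of some $r: \El_v \to \El_u \times \El_u$. Conversely, if the image of such an $r$ is an equivalence relation, the quotient is small. The family of these quotients, indexed by the triples $(u,v,r)$, represents $S$.
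\end{proof}

\section{Logical consequences}

By a \emph{sentence} we mean a closed formula of the internal language of $\Pi W$-pretoposes, over any signature of types and constants. Its quantifiers range over arbitrary types, formed with sums, products, quotients and W-types.

\begin{corollary} \label{cons}
Let $\Gamma$ be a set of sentences and $\varphi$ a sentence.
\begin{enumerate}
\item If $\varphi$ holds in every model of $\Gamma$ in a strong predicative topos, then it holds in every model of $\Gamma$ in a $\Pi W$-pretopos.
\item If $\varphi$ holds in every model of $\Gamma$ in a strong predicative topos satisfying UO, then it holds in every model of $\Gamma$ in a $\Pi W$-pretopos in which every map belongs to a class of small maps. This includes all stratified pseudotoposes.
\end{enumerate}
\end{corollary}
\begin{proof}
The functor $H$ preserves the interpretation of sentences. Being full and faithful, it reflects isomorphisms, and hence truth.
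\end{proof}

So a proof of a sentence may use anything that exists in predicative toposes, such as sheafification, inductively generated covers or the W-types with reductions of \cite{Swan}. The sentence is then valid without them. In (1) it even suffices to consider the categories $\Z_e$. In other words, sheaf models over categories of setoids are complete for the logic of $\Pi W$-pretoposes.

\begin{corollary} \label{sheaves}
For every site $\C$ in a $\Pi W$-pretopos $\E$, the functor $H$ induces a full and faithful functor
\[ \Sh_\E(\C) \to \Sh_\F(H\C) \]
into a strong predicative topos. It preserves finite limits and dependent products.
\end{corollary}
\begin{proof}
The axioms for a site and the sheaf condition are sentences, so $H$ preserves them. A morphism of sheaves is an arrow of $\E$ satisfying certain equations, so the induced functor is full and faithful. Finite limits and dependent products of sheaves are computed as in presheaves, by formulas that $H$ preserves. The codomain is a strong predicative topos by theorem \ref{stable}.
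\end{proof}

The sums and quotients of sheaves that could not be constructed in \cite{B05} are thus available in an extension that adds no morphisms between old sheaves and no new truths about $\E$.

We end with an example of the method. Van den Berg and Moerdijk \cite{BM12} used Joyal's double of formal Baire space to derive the rule of bar induction for extensions of CZF that prove set compactness. Their argument can now be applied to the free $\Pi W$-pretopos $\bf T$ (see \cite{B09}), for which no such principle is assumed. Below, $u$ ranges over finite and $\alpha$ over infinite sequences of natural numbers, and $\alpha \in u$ means that $\alpha$ extends $u$. A set $Q$ of finite sequences is \emph{inductive} if $(\forall k \; u{*}k \in Q) \to u \in Q$ for all $u$.

\begin{theorem} \label{rules}
Let $R \subseteq N^N \times N$ be a subobject in $\bf T$ such that $\forall \alpha \, \exists n \, R(\alpha, n)$ holds, and put
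\[ K = \{ u \mid \exists n \, \forall \alpha \in u \; R(\alpha, n) \}. \]
Then every inductive $Q \supseteq K$ in $\bf T$ contains the empty sequence.
\end{theorem}
\begin{proof}
Embed $\bf T$ in $\F$ by theorem \ref{main}. It suffices to prove the conclusion in $\F$.

Consider the poset in $\F$ whose elements are the finite and the infinite sequences, with extensions lying below their initial segments. Let each $u$ be covered by the $u{*}k$, and each $\alpha$ by itself. This is a site. Its sheaves are the presheaves with $X(u) \cong \Pi_k X(u{*}k)$, and by theorem \ref{stable} they form a $\Pi W$-pretopos $\G$. Let $J: {\bf T} \to \G$ be the canonical $\Pi W$-functor.

The infinite sequences form a subsheaf of $1$, the slice over which is $\F/N^N$. So restriction to the infinite sequences is a $\Pi W$-functor $r: \G \to \F/N^N$. By the freeness of $\bf T$, the composite $rJ$ is isomorphic to $H$ followed by pullback to $N^N$.

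The natural number object $N_\G$ is the sheafification of the constant presheaf $N$. Define $\gamma: N_\G \to N_\G$ by sending $m$ to $\alpha(m)$ at stage $\alpha$, and to $u(m)$ at stages $u$ of length greater than $m$. The sheaf condition determines its values at the shorter stages. Then $r\gamma$ is the generic element of $N^N$.

Let $P = \{ n \in N_\G \mid (JR)(\gamma, n) \}$. By hypothesis, $P \to 1$ is a cover in $\G$. By left exactness, $P$ is the sheafification of its inverse image $P'$ in the constant presheaf $N$. If $n \in P'(u)$, then $n \in P'(\alpha)$ for every $\alpha \in u$. By the description of $rJ$, this means that $R(\alpha, n)$ holds. So $u$ and all its finite extensions belong to $K$.

Let $O \subseteq 1$ consist of all $\alpha$, and of those $u$ all of whose finite extensions, $u$ included, belong to $Q$. Since $Q$ is inductive, $O$ is a sheaf. We have shown that $P' \to 1$ factors through $O$. Hence so does the cover $P \to 1$, and $O = 1$.
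\end{proof}

Taking $Q = \{ u \mid \forall \alpha \in u \, \exists m \; \overline{\alpha}m \in K \}$ gives the rule of local continuity. Taking $R(\alpha, n)$ to be $\varphi(\overline{\alpha}n)$, for a monotone bar $\varphi$, gives the rule of monotone bar induction, because every inductive set containing $\varphi$ then contains $K$.

\begin{remark}
We note the limits of these results. Theorem \ref{main} cannot be strengthened to make $\F$ satisfy countable choice, since instances of that principle are sentences and some of them fail in sheaves over the real line \cite{FH}. Corollary \ref{sheaves} does not assert that $\Sh_\E(\C)$ is itself a pretopos. In theorem \ref{mainUO}, collection holds for new classes of small maps, and not necessarily for the old ones. Finally, when $\E$ is a topos, we do not claim that $H$ preserves the subobject classifier. We do not know whether every topos with a natural number object has a logical embedding into a topos satisfying AMC.
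\end{remark}

\begin{thebibliography}{99}

\bibitem{AAG} M.~Abbott, T.~Altenkirch and N.~Ghani. Containers: constructing strictly positive types. \emph{Theoret. Comput. Sci.} 342, 2005.

\bibitem{AB} D.~Ahman and A.~Bauer. Sheaves as oracle computations. arXiv:2602.22135, 2026.

\bibitem{B05a} B.~van den Berg. Inductive types and exact completion. \emph{Ann. Pure Appl. Logic} 134, 2005.

\bibitem{B05} B.~van den Berg. Sheaves for predicative toposes. arXiv:math/0507480, 2005.

\bibitem{B09} B.~van den Berg. Three extensional models of type theory. \emph{Math. Structures Comput. Sci.} 19, 2009.

\bibitem{B12} B.~van den Berg. Predicative toposes. arXiv:1207.0959, 2012.

\bibitem{BD} B.~van den Berg and F.~De Marchi. Non-well-founded trees in categories. \emph{Ann. Pure Appl. Logic} 146, 2007.

\bibitem{BM08} B.~van den Berg and I.~Moerdijk. Aspects of predicative algebraic set theory I: exact completion. \emph{Ann. Pure Appl. Logic} 156, 2008.

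\bibitem{BM12} B.~van den Berg and I.~Moerdijk. Derived rules for predicative set theory: an application of sheaves. \emph{Ann. Pure Appl. Logic} 163, 2012.

\bibitem{BM14} B.~van den Berg and I.~Moerdijk. The axiom of multiple choice and models for constructive set theory. \emph{J. Math. Log.} 14, 2014.

\bibitem{Carboni} A.~Carboni. Some free constructions in realizability and proof theory. \emph{J. Pure Appl. Algebra} 103, 1995.

\bibitem{FH} M.~P.~Fourman and J.~M.~E.~Hyland. Sheaf models for analysis. In \emph{Applications of Sheaves}, Lecture Notes in Math. 753, Springer, 1979.

\bibitem{GH} N.~Gambino and M.~Hyland. Wellfounded trees and dependent polynomial functors. In \emph{Types for Proofs and Programs}, Lecture Notes in Comput. Sci. 3085, Springer, 2004.

\bibitem{Goodman} N.~D.~Goodman. Relativized realizability in intuitionistic arithmetic of all finite types. \emph{J. Symbolic Logic} 43, 1978.

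\bibitem{Maietti} M.~E.~Maietti. Modular correspondence between dependent type theories and categories including pretopoi and topoi. \emph{Math. Structures Comput. Sci.} 15, 2005.

\bibitem{Menni} M.~Menni. Closure operators in exact completions. \emph{Theory Appl. Categ.} 8, 2001.

\bibitem{MP00} I.~Moerdijk and E.~Palmgren. Wellfounded trees in categories. \emph{Ann. Pure Appl. Logic} 104, 2000.

\bibitem{MP02} I.~Moerdijk and E.~Palmgren. Type theories, toposes and constructive set theory: predicative aspects of AST. \emph{Ann. Pure Appl. Logic} 114, 2002.

\bibitem{Rathjen} M.~Rathjen. Replacement versus collection and related topics in constructive Zermelo--Fraenkel set theory. \emph{Ann. Pure Appl. Logic} 136, 2005.

\bibitem{Roberts} D.~M.~Roberts. The weak choice principle WISC may fail in the category of sets. \emph{Studia Logica} 103, 2015.

\bibitem{Shulman} M.~Shulman. Exact completions and small sheaves. \emph{Theory Appl. Categ.} 27, 2012.

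\bibitem{Swan} A.~W.~Swan. W-types with reductions and the small object argument. arXiv:1802.07588, 2018.

\end{thebibliography}

\end{document}
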